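# Causality and the divergent length of the magnetic coherence effect in superconducting La$_{2-x}$Sr$_x$CuO$_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below $T_c$, the magnetic scattering of La$_{2-x}$Sr$_x$CuO$_4$ is enhanced above a threshold $\omega_0$. The enhancement is so sharp in momentum that experiment gave only a lower bound, 50 Å, for its length scale. We derive this length. Under a condition on the phase of the response, which we prove for momentum-independent damping, causality forces the enhancement to begin at a single wavevector. Its inverse width then diverges as $(\omega-\omega_0)^{-1/2}$, even after convolution with the momentum resolution. The effect requires no long correlation length, dispersing spin gap, $d$-wave pairing or long mean free path.

---

Superconductivity moves magnetic spectral weight from low to high frequencies. Mason *et al.* [1] found that in La$_{1.86}$Sr$_{0.14}$CuO$_4$ the change at the incommensurate peak turns from a loss into a gain at 7 meV. At 9 meV the gain is resolution limited in momentum, implying a length above 50 Å, against 25 Å in the normal state. Lake *et al.* [2] then found in a cleaner crystal that the peaks narrow at fixed height, that the spin gap does not disperse, and that the static susceptibility falls. They knew of no calculation which combined the narrowing and the gain with this fall. Here we show analytically that the transfer of weight in frequency itself produces the narrowing. The main result replaces the bound of Ref. [1] by a law of divergence, whose amplitude is fixed by measurable spectra when the damping is local. We also give a closed-form causal response with all the features just listed.

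We set $\hbar=1$, measure $\mathbf q$ from an incommensurate peak, and take the response to depend on $q=|\mathbf q|$. Small anisotropies are treated later. Let $\chi_n$ and $\chi_s$ be the normal and superconducting susceptibilities, and put $\delta\chi=\chi_s-\chi_n$ and $D=\mathrm{Im}\,\delta\chi$. A bar denotes convolution with the resolution function $R(\mathbf p)=e^{-p^2/\sigma^2}/\pi\sigma^2$, with $\sigma=0$ meaning ideal resolution. We assume that $\chi''_{n,s}\ge0$ for $\omega>0$ and that $\delta\bar\chi$ obeys the unsubtracted Kramers–Kronig relation. Near the threshold, $\delta\chi$ and its first two derivatives in $(\mathbf q,\omega)$ are taken to be continuous and bounded.

Define the change in self-energy $\delta\Pi=\chi_n^{-1}-\chi_s^{-1}$ and the phase lags $\theta_\alpha(q)=\arg\chi_\alpha$, with $\alpha=n,s$. Without approximation,

$$\delta\chi=\delta\Pi\,\chi_s\chi_n,\qquad \Phi\equiv\arg\delta\chi=\arg\delta\Pi+\theta_s+\theta_n. \tag{1}$$

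We use two conditions.

**(A)** In a window $0<\omega<\Omega$, the measured difference $\bar D(0,\omega)$ changes sign once, at $\omega_0$, with slope $S>0$. In addition $W>T$, where

$$W=\frac2\pi\int_0^\Omega\frac{\nu\,|\bar D(0,\nu)|}{|\nu^2-\omega_0^2|}\,d\nu,\qquad T=\frac2\pi\int_\Omega^\infty\frac{\nu\,\bar\chi_n''(0,\nu)}{\nu^2-\omega_0^2}\,d\nu. \tag{2}$$

**(B)** At $\omega_0$, $\delta\chi$ has no zero. Its phase $\Phi$ decreases strictly with $q$, by less than $\pi$ in total, and $d\Phi/d(q^2)<0$ at $q=0$.

Condition (A) describes the spectrum at one wavevector, and says nothing about the superconductor above $\Omega$. For $\Omega=\infty$ the inequality is automatic. Condition (B) holds when the phase lags fall away from the peak and the phase of $\delta\Pi$ varies too slowly to undo that fall. Some such condition is needed: if both responses had the form $f(q)g_\alpha(\omega)$, the gain would be exactly as wide as the normal peak.

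**Theorem 1.** *Assume (A) and (B), with any $\sigma\ge0$.*

*(i) At $\omega_0$, $\bar D<0$ for all $q\ne0$, and $\bar D=-Cq^2+o(q^2)$ with $C>0$. The superconducting peak has the same height as the normal peak and lies strictly inside it.*

*(ii) Within any bounded range of $q$, the region of gain just above $\omega_0$ is a single disk. The inverse half width at half maximum of the gain is*

$$\ell=\left[\frac{2C}{S(\omega-\omega_0)}\right]^{1/2}\bigl[1+o(1)\bigr]. \tag{3}$$

*(iii) The quantity $H=\mathrm{Re}\,\delta\bar\chi(0,\omega_0)$ satisfies $H\ge W-T>0$. For $\sigma=0$, $C=H\,|d\Phi/d(q^2)|_{q=0}$.*

Condition (B) need not be assumed when the damping is local, that is, when

$$\chi_\alpha(q,\omega)=\frac{A}{w_\alpha(\omega)+q^2},\qquad w_\alpha=x_\alpha-iy_\alpha. \tag{4}$$

Here $A>0$ is a constant and the $w_\alpha$ are arbitrary causal functions. This class contains the standard relaxational form [3] and large-$N$ theories with spatially random coupling [4].

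**Theorem 2.** *Assume (4) and (A), with any $\sigma\ge0$. At $\omega_0$ let $y_s,y_n>0$, and let the normal peak be unsplit, $x_n\ge0$.*

*(i) Condition (B) holds. At $\omega_0$ we have $\theta_s(0)<\theta_n(0)$ and $|w_s|<|w_n|$, and the momentum-integrated difference is still negative.*

*(ii) For $\sigma=0$, let $h$ be the common peak height at $\omega_0$. Then*

$$\ell^2\simeq\frac{4hH}{AS(\omega-\omega_0)}. \tag{5}$$

*(iii) At every frequency with $0<y_s<y_n$ and $D(0,\omega)>0$, the intrinsic difference is positive for $q<q_0$ and negative for $q>q_0$, where*

$$q_0^2=\frac{y_sx_n-y_nx_s+\sqrt{y_ny_s}\,|w_n-w_s|}{y_n-y_s}. \tag{6}$$

In Eq. (5), $h$, $H$ and $S$ come from the spectrum at the peak, and $A$ from the normal-state width. No band structure or gap function enters.

An explicit case shows the size of the effect. With energies in meV and $A=1$, take

$$w_n=\frac{\Gamma-i\omega}{b_n},\qquad w_s=\frac{a+\sqrt{\Delta^2-\omega^2}}{b_s}, \tag{7}$$

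where the root equals $-i\sqrt{\omega^2-\Delta^2}$ for $\omega>\Delta$. Both responses are causal and passive, and the gap is $\Delta$ at every wavevector. At the peak, $\chi_s''$ is the function which Lake *et al.* used to fit their spectra, in the limit of a sharp edge.

We fix the constants without using any momentum width. Ref. [2] gives $\Delta=6.7$, a maximum near 11 meV, and equal peak heights at 8 meV. Ref. [5] reads $\Gamma\approx7$ from the data of Ref. [1]. Choosing $h=1$ then gives $a=(11^2-\Delta^2)^{1/2}=8.72$, $b_n=14.13$ and $b_s=21.78$.

Above the gap, the ratio of peak heights is

$$\frac{b_s}{b_n}\left(1-\frac{\Delta^2}{\omega^2}\right)^{1/2}\frac{\omega^2+\Gamma^2}{\omega^2+a^2-\Delta^2}.$$

Its logarithmic derivative is positive because $\Delta^2/2>\Gamma^2-a^2+\Delta^2$. It therefore rises monotonically to 1.54, and both theorems apply with $\Omega=\infty$. The static susceptibility at the peak falls to $b_s\Gamma/[b_n(a+\Delta)]=0.70$ of its normal value. The inverse half widths $L_\alpha$ of the two peaks obey $L_\alpha^{-2}=(2x_\alpha^2+y_\alpha^2)^{1/2}-x_\alpha$. Evaluating Eq. (4) gives the following values at ideal resolution.

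| $\omega$ (meV) | 8 | 9 | 10 | 11 | 16 |
|---|---|---|---|---|---|
| $\chi_s''/\chi_n''$ at the peak | 1 | 1.19 | 1.30 | 1.37 | 1.49 |
| $L_s/L_n$ | 1.42 | 1.40 | 1.39 | 1.37 | 1.33 |
| $\ell/L_n$ | $\infty$ | 3.2 | 2.6 | 2.4 | 2.0 |

The lengths reported in Ref. [2] give $L_s/L_n=1.67\pm0.12$ at 8 meV and $1.35\pm0.03$ at 11 meV. At 2 meV above threshold, the calculated gain is 2.6 times narrower than the normal peak. Ref. [1] found at least a factor of two at the same distance from its threshold. Since the inputs come from two samples and resolution is omitted, this comparison is only indicative.

The existence of the effect does not depend on extrapolating the superconducting spectrum. Here $H=1.12$, and for $\Omega=16$ meV,

$$T=\frac{2}{\pi\omega_0}\left[\Gamma\arctan\frac\Gamma\Omega+\omega_0\,\mathrm{artanh}\frac{\omega_0}{\Omega}\right]=0.58 .$$

Frequencies above $\Omega$ contribute at most $0.55\,T$ to $H$, so $W>0.80>T$. Condition (A) would hold even if the superconductor had no magnetic response above 16 meV.

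The origin of these results is that causality fixes the phase of $\delta\chi$ at threshold. Its imaginary part vanishes there, so the phase is $0$ or $\pi$. The first value makes the gain begin at the centre of the peak, and it is the one which a transfer of weight to higher frequency selects.

*Proof of Theorem 1.* The Kramers–Kronig relation gives

$$H=\frac2\pi\int_0^\infty\frac{\nu\,\bar D(0,\nu)}{\nu^2-\omega_0^2}\,d\nu. \tag{8}$$

Inside the window, numerator and denominator change sign together, so this part of the integral equals $W$. Outside it, $\bar D\ge-\bar\chi''_n$. Hence $H\ge W-T>0$, with equality in the first step if $\bar\chi_s''$ vanishes above $\Omega$. Thus $\delta\bar\chi(0,\omega_0)=H$ is real and positive.

For $\sigma=0$ we may choose $\Phi(0)=0$. By (B), $-\pi<\Phi(q)<0$ for $q\ne0$, so $D=|\delta\chi|\sin\Phi<0$. Expansion at small $q$ gives the stated value of $C$.

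For $\sigma>0$, the values $\delta\chi(p,\omega_0)$ sweep out a sector of opening less than $\pi$, and $H$ is their average with a positive weight. The positive real axis therefore lies strictly inside the sector. By monotonicity there is a $p_*>0$ such that $D>0$ for $p<p_*$ and $D<0$ for $p>p_*$. We perform the angular integral in the convolution and subtract a multiple of $\int RD\,d^2p=\bar D(0,\omega_0)=0$. This gives

$$\bar D(q,\omega_0)=e^{-q^2/\sigma^2}\int d^2p\,R(p)D(p)\left[I_0\!\left(\frac{2qp}{\sigma^2}\right)-I_0\!\left(\frac{2qp_*}{\sigma^2}\right)\right]. \tag{9}$$

The Bessel function $I_0$ is strictly increasing, so for $q\neq0$ the bracket and $D(p)$ have opposite signs. Hence $\bar D<0$. This step is the variation-diminishing argument of Ref. [6]. Using $I_0(u)=1+u^2/4+\dots$, we find

$$C=\sigma^{-4}\int d^2p\,R(p)D(p)\,(p_*^2-p^2)>0 .$$

This proves (i) and (iii).

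By continuity, $\bar D$ remains strictly concave in a small disk about $q=0$ for $\omega$ near $\omega_0$. It also remains negative on the rest of any bounded range. Inside that disk,

$$\bar D=S(\omega-\omega_0)-Cq^2+o\bigl(|\omega-\omega_0|+q^2\bigr).$$

The positive region is thus a single disk, and half maximum occurs at $q^2\simeq S(\omega-\omega_0)/2C$. This proves (ii). ∎

*Proof of Theorem 2.* Write $\bar\chi_\alpha(0,\omega_0)=A\,G(w_\alpha)$ and $P(w)=wG'(w)$. For $\sigma=0$, $G=1/w$ and $P=-1/w$. For $\sigma>0$, one integration by parts gives

$$G(w)=\frac1{\sigma^2}\int_0^\infty\frac{e^{-t/\sigma^2}}{t+w}\,dt,\qquad P(w)=-\frac1{\sigma^4}\int_0^\infty\frac{t\,e^{-t/\sigma^2}}{t+w}\,dt. \tag{10}$$

In either case $\mathrm{Im}\,P<0$ throughout the lower half plane, and $\mathrm{Re}\,P\le0$ there when $\mathrm{Re}\,w\ge0$. The latter inequality is strict when $\mathrm{Re}\,w>0$.

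Put $\zeta_\alpha=\ln w_\alpha=\ln|w_\alpha|-i\theta_\alpha(0)$. The segment from $\zeta_n$ to $\zeta_s$ lies in the strip $-\pi<\mathrm{Im}\,\zeta<0$, and $dG/d\zeta=P$. Let $\langle P\rangle$ be the average of $P$ along it. The argument following Eq. (8) used only (A), so $G(w_s)-G(w_n)=H/A>0$ and

$$\zeta_s-\zeta_n=\frac{H}{A\langle P\rangle}. \tag{11}$$

The imaginary part gives $\theta_s(0)<\theta_n(0)\le\pi/2$. The interior of the segment then has $\mathrm{Re}\,w>0$, and the real part gives $|w_s|<|w_n|$.

Now $\delta\Pi=(w_n-w_s)/A$ is nonzero and independent of $q$. Each $\theta_\alpha(q)=-\arg(w_\alpha+q^2)$ falls to zero, with $d\theta_\alpha/d(q^2)=-\chi_\alpha''/A<0$. The total fall of $\Phi$ is $\theta_s(0)+\theta_n(0)<\pi$, so (B) holds. Direct integration gives

$$\int\frac{d^2q}{(2\pi)^2}\,D=\frac{A}{4\pi}\,\mathrm{Im}\ln\frac{w_n}{w_s}=\frac A{4\pi}\bigl[\theta_s(0)-\theta_n(0)\bigr]<0 ,$$

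which completes (i). For $\sigma=0$ we have $|d\Phi/d(q^2)|_{q=0}=2h/A$, so $C=2hH/A$ and Eq. (5) follows.

For (iii), clearing denominators shows that $-D$ has the sign of

$$(y_n-y_s)\,q^4+2(y_nx_s-y_sx_n)\,q^2+y_n|w_s|^2-y_s|w_n|^2. \tag{12}$$

The leading coefficient is positive and the constant term is negative, so there is exactly one positive root in $q^2$. The discriminant is $4y_ny_s|w_n-w_s|^2$, which gives Eq. (6). ∎

Exact isotropy is not essential. At the onset, the equations $\nabla_{\mathbf q}\bar D=0$ and $\bar D=0$ have Jacobian determinant $4C^2S\ne0$ with respect to $(\mathbf q,\omega)$. By the implicit function theorem, this solution survives any change of $\bar D$ that is sufficiently small together with its first two derivatives. Examples are a weak smooth dispersion of the gap, the tails of neighbouring peaks, and a slightly elliptical resolution. The onset moves and the disk becomes an ellipse, but the exponent in Eq. (3) is unchanged.

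These results change what can be inferred from a sharp gain. The length $\ell$ measures the positive core of a function with negative wings, and it is not a correlation length. In Eq. (4) the real-space response is proportional to $K_0(\sqrt{w_\alpha}\,r)$, which decays over a finite distance even where $\ell$ is infinite. In particular, the width alone does not imply the very long quasiparticle mean free path inferred in Ref. [1].

A dirty $s$-wave superconductor provides a counterexample. Let its electrons couple to the spin fluctuations through a spatially random local vertex. The one-loop self-energy is then a product of on-site Green functions. To leading order in the inverse of $k_F$ times the mean free path, these are unaffected by nonmagnetic scattering [7]. The spin coherence factors are those of electromagnetic absorption, so at zero temperature

$$w_n=\kappa^2-i\gamma\omega,\qquad w_s=\kappa^2-i\gamma\omega\,(M_1+iM_2).$$

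Here $M_1+iM_2$ is the normalized Mattis–Bardeen conductivity [8] for a gap $\Delta_0$. It has $M_2>0$, with $M_1=0$ below $2\Delta_0$ and $0<M_1<1$ above. At high frequency, $1-M_1\sim2(\Delta_0/\omega)^2\ln(\omega/\Delta_0)$ and $M_2\sim\pi(\Delta_0/\omega)^2$.

The peak gains intensity exactly when

$$(1-M_1)(\gamma^2\omega^2M_1-\kappa^4)>\gamma\omega M_2\,(2\kappa^2+\gamma\omega M_2).$$

This fails at $2\Delta_0$. It holds at large $\omega$, where the left side diverges and the right side vanishes. Let $\omega_0$ be the last frequency at which it fails. Since $y_s<y_n$ and $x_s>x_n>0$, the first two coefficients in Eq. (12) are positive, while the constant term tends to zero as $\omega\downarrow\omega_0$. Hence $q_0\to0$ and $\ell\to\infty$, with a mean free path that may be far shorter than both the pair size and the magnetic correlation length. We do not propose this as a model of the cuprates, but it shows that neither clean quasiparticles nor a sign-changing gap is needed.

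The closest earlier theory is that of Morr and Pines [5,9]; see also the random-phase calculations of Ref. [10] and the review [11]. They showed that reduced damping can raise the peak, and attributed its narrowing to the momentum dependence of a $d$-wave threshold for a chosen Fermi surface. To fit the intensities they assumed an increased, frequency-independent correlation length. They noted that a Kramers–Kronig treatment should determine this length, but left it open because it depends on the poorly known high-energy spectrum [9]. Condition (A) removes that obstacle for the sign of the effect at threshold, and $W-T$ bounds $H$ from below. Equation (7) also shows how such an ansatz can coexist with a reduced static susceptibility: above the gap $x_n/x_s=1.24$ at every frequency, although the static ratio is 0.70. The Kramers–Kronig feedback of a gap on the real part of the response is familiar from theories of the spin resonance [12,13]. To our knowledge, the phase criterion, the law (3) and its survival under finite resolution are new.

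Finally, we note what has not been shown. Condition (B) is proved for local damping, and remains a hypothesis for the material. Ref. [2] reports a nearly momentum-independent normal-state relaxation rate, and a normal-state length that grows between 8 and 11 meV. Equation (7) reproduces neither, although Theorem 1 does not require local damping. An isotropic theory also cannot give the shift of the gain seen at 15 meV [1]. Our statements concern $\chi''$, so the thermal factor, 1.11 at 7 meV and 35 K, must be removed before comparison with raw intensities. A direct test would be to follow $\ell^{-2}$ towards threshold. It should extrapolate linearly to zero, passing below the resolution limit as negative wings appear. No nonnegative intrinsic difference can do this.

In conclusion, when spectral weight at a magnetic peak is transferred upward through a single zero crossing, and the phase of the change falls away from the peak, causality forces the gain to begin at one wavevector. Its length scale is infinite at threshold and decreases as $(\omega-\omega_0)^{-1/2}$ just above it. For local damping the phase condition is automatic and the amplitude follows from measurable spectra. The magnetic coherence effect can then coexist with a dispersionless gap, a reduced static susceptibility and short-ranged spin correlations.

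---

[1] T. E. Mason, A. Schröder, G. Aeppli, H. A. Mook and S. M. Hayden, Phys. Rev. Lett. **77**, 1604 (1996).

[2] B. Lake *et al.*, Nature **400**, 43 (1999).

[3] A. J. Millis, H. Monien and D. Pines, Phys. Rev. B **42**, 167 (1990).

[4] C. Li *et al.*, "Strange metal and superconductor in the two-dimensional Yukawa-Sachdev-Ye-Kitaev model," arXiv:2406.07608.

[5] D. K. Morr and D. Pines, arXiv:cond-mat/9807214; Phys. Rev. B **61**, R6483 (2000).

[6] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[7] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[8] D. C. Mattis and J. Bardeen, Phys. Rev. **111**, 412 (1958).

[9] D. K. Morr and D. Pines, "Magnetic coherence as a universal feature of cuprate superconductors," arXiv:cond-mat/0004378.

[10] Y.-J. Kao, Q. Si and K. Levin, Phys. Rev. B **61**, R11898 (2000).

[11] M. Eschrig, Adv. Phys. **55**, 47 (2006).

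[12] I. I. Mazin and V. M. Yakovenko, Phys. Rev. Lett. **75**, 4134 (1995).

[13] Ar. Abanov and A. V. Chubukov, Phys. Rev. Lett. **83**, 1652 (1999).
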